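\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Semiclassical Dynamics beyond the Ehrenfest Time\\ is as Hard as Quantum Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of predicting solutions of
$$
i\hbar\,\frac{\partial\Psi}{\partial t}=-\frac{\hbar^2}{2}\,\Delta\Psi+V\Psi
$$
for small $\hbar$, with the dimension and the potential fixed. Up to a small multiple of $|\log\hbar|$, classical mechanics gives expectation values at a cost polynomial in $|\log\hbar|$. We construct a single smooth, compactly supported potential on $\R^7$ for which this cannot continue unless factoring is easy. Deciding on which side of a hyperplane a Gaussian wave packet will be found is at least as hard as factoring integers at times $T|\log\hbar|$, and it is BQP--hard at times $|\log\hbar|^{1+\delta}$. Conversely, for every bounded, efficiently computable Gevrey potential, a quantum computer makes such predictions with a number of gates polynomial in $t$ and $|\log\hbar|$. The problem is therefore BQP--complete.
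\end{abstract}

\section{Introduction}

This paper concerns the cost of predicting solutions of the Schr\"odinger equation
\begin{equation}\label{sch}
i\hbar\,\frac{\partial\Psi}{\partial t}=H\Psi,\qquad H=-\frac{\hbar^2}{2}\,\Delta+V,
\end{equation}
on $\R^d$, when $d$ and $V$ are fixed and $\hbar$ is small. Our main result is that for one smooth potential this problem is exactly as hard as quantum computation, and that it already contains integer factoring at a fixed multiple of $|\log\hbar|$.

Semiclassical approximations are useful because they are both accurate and cheap. Hagedorn and Joye \cite{HJ1} showed that, for analytic $V$, a wave packet is described up to an exponentially small error by one classical trajectory and the Taylor coefficients of $V$ along it. This holds for $|t|\le T'|\log\hbar|$, provided $T'$ is small. The formulas proposed for longer times are sums over a number of trajectories that grows exponentially with $t$, so at time $T|\log\hbar|$ the number of terms is a power of $1/\hbar$. One may ask whether resummation, sampling or a better ansatz restores the low cost. We prove that in general nothing does, unless integers can be factored efficiently. We also prove that a quantum computer does restore it, by joining short time semiclassical approximations together.

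We call a real potential \emph{admissible} if, for some $s\ge1$ and $C$,
\begin{equation}\label{gevrey}
|D^mV(x)|\le C^{|m|+1}(m!)^s\qquad\text{for all $x$ and all multi-indices $m$,}
\end{equation}
and if $V(x)$ can be computed to within $2^{-k}$ in time polynomial in $k$ and the number of digits of $x$. The initial states are the Gaussians
\begin{equation}\label{incon}
\Psi(x,0)=\prod_{j=1}^d(\pi\sigma_j^2)^{-1/4}\exp\Big\{-\frac{(x_j-a_j)^2}{2\sigma_j^2}+\frac{i\,\eta_j(x_j-a_j)}{\hbar}\Big\}.
\end{equation}
In the notation of \cite{H2,HJ1}, this is $\varphi_0(A,A^{-1},\hbar,a,\eta,x)$ with $A=\operatorname{diag}(\sigma_j/\sqrt\hbar)$. We fix an efficiently computable smooth function $\mathcal O:\R\to[0,1]$ that is $0$ on $(-\infty,-\frac14]$ and $1$ on $[\frac14,\infty)$. The quantity to be predicted is
$$
P=\int\mathcal O(x_1)\,|\Psi(x,t)|^2\,dx .
$$
An \emph{instance} consists of rational $\hbar,a,\eta,\sigma_j$ and an integer $t$, with
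$$
0<\hbar\le\hbar_0,\qquad|\eta|\le1,\qquad\sigma_j\ge\sqrt\hbar,\qquad0\le t\le\hbar^{-1/4}.
$$
Here $\hbar_0$ is a small constant that depends on $V$. The \emph{size} of an instance is $t$ plus the number of binary digits of the data. Thus $\hbar$ contributes about $|\log\hbar|$ to the size. The \emph{prediction problem} for $V$ is to decide whether $P\ge\frac23$ or $P\le\frac13$, given that one of these holds. We write BQP for the class of such promise problems that a quantum computer solves in polynomial time.

A \emph{Fourier circuit} acts on qubits that start in the state $|0\rangle$. It consists of NOT, controlled NOT and Toffoli gates, and of $F$ copies of the Fourier transform
$$
\mathcal F_Q|z\rangle=Q^{-1/2}\sum_{z'=0}^{Q-1}e^{-2\pi izz'/Q}\,|z'\rangle,\qquad Q=2^q,
$$
each applied to $q$ qubits, with the same $q$ throughout. We let $n$ denote the number of qubits plus the number of gates, and $p$ the probability that the first qubit is finally $1$.

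\begin{thm}\label{hard}
Suppose $s>1$. There is a compactly supported admissible potential $V$ on $\R^7$, of Gevrey order $s$, with the following property. For every $\varepsilon>0$ and every positive integer $L$, there are a constant $C$ and a classical polynomial time algorithm that converts any Fourier circuit into an instance for which
$$
|P-p|\le\varepsilon,\qquad|\log\hbar|\ge n^L,\qquad t\le C\,(F+1)\,|\log\hbar| .
$$
\end{thm}

The potential does not depend on the circuit. The circuit is written in the digits of the initial position. The converse holds for all admissible potentials.

\begin{thm}\label{easy}
Suppose $V$ is an admissible potential on $\R^d$. From any instance one can compute, in time polynomial in its size, a quantum circuit whose acceptance probability differs from $P$ by at most $C\hbar^{1/5}$. The constant $C$ depends only on $V$ and $\mathcal O$.
\end{thm}

\begin{cor}\label{cor}
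Let $V$ be the potential of Theorem \ref{hard}.

(a) There is a constant $T$ with the following property. If a randomized classical algorithm solves the prediction problem for $t\le T|\log\hbar|$ in polynomial time, then integers can be factored in randomized polynomial time.

(b) The prediction problem is BQP--complete. For every $\delta>0$, it remains so when restricted to $t\le|\log\hbar|^{1+\delta}$.
\end{cor}

\noindent\textbf{Remarks}\quad
1.\quad There is a $T_0>0$ for which the instances with $t\le T_0|\log\hbar|$ are classically easy. By Egorov's theorem up to the Ehrenfest time \cite{BR}, it suffices to sample the Gaussian Wigner function of (\ref{incon}) and follow the classical flow. So part (a) locates the onset of hardness up to a constant factor. The classical flow itself is computable in polynomial time for every $t$, by Lemma \ref{ode}. The hardness comes from interference.

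\smallskip\noindent
2.\quad Our potential is Gevrey but not analytic. If the potential may depend on $\hbar$, hardness also holds in the class of \cite{HJ1}, with uniform constants. Indeed, smoothly cut off the Fourier transform of $V$ at frequency $D=C|\log\hbar|^s$. The result $\widetilde V$ is within $\hbar^2$ of $V$, and $\widetilde V(x/D)$ is bounded on $|\operatorname{Im}x|\le1$, uniformly in $D$. Multiplying $x$, $t$ and $\hbar$ by $D$ gives hard instances for this potential, at times polynomial in $|\log\hbar|$. We do not know whether one fixed analytic potential suffices.

\smallskip\noindent
3.\quad The hard initial states are beams, with length of order $|\log\hbar|$ and transverse widths between about $\hbar^{1/4}$ and $1$. We do not prove hardness when all widths equal $\sqrt\hbar$. Theorem \ref{hard} is a worst case statement. It does not describe a practical device, since $\hbar$ is exponentially small in $n$.

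\medskip
Approximations valid up to a small multiple of $|\log\hbar|$ are developed in \cite{CR,BGP,HJ1,HJ2,BR}, and for the Herman--Kluk propagator in \cite{SR,Ro}. Taboada \cite{Ta} has recently treated wave packets up to the Ehrenfest time near normally hyperbolic sets. Faure \cite{Fa} proved a trace formula for Anosov maps at every multiple of that time. Tomsovic and Heller \cite{TH} found numerically that sums over trajectories stay accurate much longer, and Kaplan and Heller \cite{KH} reorganized such a sum for the baker's map, at a cost that is a power of $1/\hbar$. Our results concern the cost of these sums and say nothing against their accuracy. Paul \cite{Pa} showed that the limit at logarithmic times need not be classical mechanics.

Efficient quantum algorithms are known for quantum maps that are given as products of Fourier transforms and phases \cite{Sc,GS}. For (\ref{sch}), the algorithms of \cite{JLL} cost a power of $1/\hbar$, and \cite{BF} removes this cost for observables at fixed times. Hardness is known when the Hamiltonian changes with the circuit, for quantum walks on graphs \cite{Ch} and for Schr\"odinger operators in a growing number of variables \cite{ZLLW}. Brenner, Caha, Coiteux-Roy and Koenig \cite{BCCK} factor integers with three oscillators and a qubit, driven by an external sequence of gates. We know of no earlier hardness result for one autonomous Schr\"odinger operator in a fixed dimension.

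Several of our tools are borrowed. Storing a tape in the digits of a particle's position is due to Moore \cite{Mo}, and Tao \cite{Tao} embedded general flows in potential wells. Our Fourier gate is the fractional Talbot effect \cite{BK}. Its use as a quantum gate appears in \cite{FMMW}, and comb states encode qubits in \cite{GKP}. The slow passage near a neutral fixed point is that of \cite{PM}. Theorem \ref{easy} combines the sparsity of propagators in Gabor frames \cite{CNR} with the block encodings of \cite{GSLW}.

Section 2 constructs $V$ and derives Theorem \ref{hard} from three lemmas. These are proved in Sections 3 and 4. Section 5 contains the proofs of Theorem \ref{easy} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{hard}}

We use the following estimate, which is Lemma 2.1 of \cite{HJ1}.

\begin{lem}\label{duhamel}
Suppose $\psi(t)$ is continuously differentiable and lies in the domain of $H$. Then, for $t>0$,
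$$
\|e^{-itH/\hbar}\psi(0)-\psi(t)\|\le\hbar^{-1}\int_0^t\|(i\hbar\,\partial_t-H)\psi(t')\|\,dt' .
$$
\end{lem}

On an open set where $V=\frac12(1-|\nabla\Phi|^2)$, every smooth amplitude $b(x,t)$ satisfies
\begin{equation}\label{gauge}
(i\hbar\,\partial_t-H)\big(b\,e^{i(\Phi-t/2)/\hbar}\big)
=i\hbar\,e^{i(\Phi-t/2)/\hbar}\Big(\partial_tb+\cL b-\frac{i\hbar}2\Delta b\Big),
\end{equation}
where $\cL=\nabla\Phi\cdot\nabla+\frac12\Delta\Phi$. So the amplitude is carried by the gradient flow of $\Phi$, unless it varies on the scale $\sqrt\hbar$. We make this flow perform reversible classical computation. To obtain a Fourier transform, the flow squeezes one variable until $\hbar\Delta b$ matters, and then stretches it back. That takes a time of order $|\log\hbar|$.

\subsection*{The instructions}

We write $x=(\xi,x_7)$ and call the components of $\xi=(v,v',u,c,c',w)$ \emph{registers}. Thus $x_1=v$. The pair $(v,v')$ stores a tape of bits $(b_i)_{i\in\Z}$ as
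$$
v=\sum_{i\ge1}(4b_i-2)\,3^{-i},\qquad v'=\sum_{i\ge1}(4b_{1-i}-2)\,3^{-i}.
$$
The blank tape is $v=v'=-1$. Put $\pi_b(v)=(v+4b-2)/3$. Let $K_b$ and $K_{b_1b_2b_3}$ be the closed $\frac1{100}$--neighborhoods of $\pi_b[-1,1]$ and $\pi_{b_1}\pi_{b_2}\pi_{b_3}[-1,1]$. Let $R$ be the time one map of an odd vector field on $\R$ that equals $u$ on $[-1,1]$, is positive on $(0,2)$, and vanishes for $|u|\ge2$. All cutoffs and vector fields below are chosen Gevrey of order $s$ and efficiently computable.

Each instruction is divided into cases. Each case has an input test, some actions, and an output test. In the table, $b\in\{0,1\}$, $\mathbf b\in\{0,1\}^3$, and $g$ is any permutation of $\{0,1\}^3$.
\begin{center}\small
\begin{tabular}{l|l|l|l}
instruction&input test&actions&output test\\ \hline
shift&$v\in K_b$&$v\mapsto\pi_b^{-1}(v)$, $v'\mapsto\pi_b(v')$&$v'\in K_b$\\
gate $g$&$v\in K_{\mathbf b}$&translate $K_{\mathbf b}$ onto $K_{g\mathbf b}$&$v\in K_{g\mathbf b}$\\
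phase&$v\in K_b$&multiply by $e^{i/\hbar}$ if $b=1$&$v\in K_b$\\
sign&$v\in K_b$, $u\in[\frac12,3]$&translate $K_b$ onto $K_{1-b}$&$v\in K_{1-b}$, $u\in[\frac12,3]$\\
&$v\in K_b$, $u\in[-3,-\frac12]$&none&$v\in K_b$, $u\in[-3,-\frac12]$\\
double&$v\in K_b$&$u\mapsto2u-2b+1$&$v\in K_b$\\
repel&none&$u\mapsto R(u)$&none\\
$S$, $S'$&none&$u\mapsto u/2$&none\\
$E$, $E'$&none&$u\mapsto2u$&none\\
stop&none&none&none
\end{tabular}
\end{center}
We also include the inverses of shift, double and repel. Number the instructions $\alpha=1,\dots,I$, and put
$$
\gamma_\alpha(c)=\alpha+\frac{c-\alpha}{\sqrt{1+16(c-\alpha)^2}} .
$$
This is the time one map of the field $-8(c-\alpha)^3$, and its range is $|c-\alpha|<\frac14$. To every case of instruction $\alpha$ we add
\begin{itemize}
\item the input test $|c-\alpha|\le\frac13$,
\item the actions $c\mapsto\gamma_\alpha^{-1}(c)$ and $c'\mapsto\gamma_\alpha(c')$,
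\item the output test $|c'-\alpha|\le\frac13$.
\end{itemize}
Number all the cases $j=1,2,\dots$. Their input tests are pairwise disjoint closed boxes, and so are their output tests.

A \emph{move} performs an action on one register, provided the other registers pass a test. Apart from the phase, each action is the time one map of a vector field $Y$ in one variable. A \emph{lap} is the following fixed list of moves.
\begin{enumerate}
\item If $|c'|\le\frac13$, add $1$ to $w$.
\item For each $j$: if the input test of case $j$ is passed, add $j$ to $w$.
\item For each $j$ and each action of case $j$: if $|w-j|\le\frac13$, perform the action.
\item For each $j$ except stop: if the output test of case $j$ is passed, subtract $j$ from $w$.
\end{enumerate}
The register values that we use will all lie inside a fixed cube $|\xi_i|<R_0$. Vector fields and potentials are cut off outside a slightly larger cube.

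\subsection*{The potential}

Let $r_0$ be the number of moves in a lap. To each move we assign, in order, a slab $r\le x_7\le r+1$ with $0\le r<r_0$. On the slabs we write $\theta=x_7$. Let $\beta(\theta)\ge0$ have compact support in $(r,r+1)$ and integral $1$.

Suppose the move applies the field $Y$ to the register $\xi_i$. Let $\Phi(\theta,\xi_i)$ be the image of $\theta$ under the flow of $\beta(\theta)\partial_\theta$ for the time $\int_0^{\xi_i}Y$. Then $\Phi=\theta$ near both ends of the slab, and
\begin{equation}\label{grad}
\mu:=\partial_\theta\Phi>0,\qquad\nabla\Phi=\mu\,(\partial_\theta+\beta Y\partial_{\xi_i}).
\end{equation}
Indeed, $\partial_{\xi_i}\Phi=Y\beta(\Phi)$ and $\beta(\theta)\,\partial_\theta\Phi=\beta(\Phi)$. So the gradient flow across the slab performs the action exactly. For the phase move we take $\Phi=\theta+\int_r^\theta\beta$ and $Y=0$, and (\ref{grad}) still holds. In the slab we set
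$$
V=\tfrac12\,\zeta\,(1-|\nabla\Phi|^2),
$$
where $\zeta$ is a function of the tested registers that is $1$ on the box of the test and vanishes outside a small neighborhood of it. Our amplitudes will be supported where $\zeta$ is locally $1$ or $0$. Where it is $0$, we take $\Phi=\theta$ and $Y=0$ instead.

Next we lead the end of the slabs back to their beginning. In the $(x_7,c)$ plane, take a closed convex Gevrey curve that contains the segment $[-1,r_0+1]\times\{0\}$ and has curvature $0\le\kappa\le1/(4R_0)$. Near the curve we use the arc length $\theta$ and the normal distance, still called $c$, as coordinates. The metric is $(1-\kappa c)^2d\theta^2+dc^2$. On this \emph{bend} we take $\Phi=\theta$, $Y=0$ and $\mu=|\nabla\Phi|^2=(1-\kappa c)^{-2}$. We set $V=\frac12\zeta(w)(1-\mu)$, where $\zeta=1$ near $0$ and $\zeta=0$ for $|w|\ge\frac12$.

Elsewhere $V=0$. This defines $V$ once and for all, and $V$ has compact support. The Gevrey class is preserved by composition, inversion and flows \cite{Ko}. Together with Lemma \ref{ode}, this shows that $V$ is admissible.

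A beam with $w$ near $-1$ travels freely along $x_7<0$ until it meets the slabs. A beam that leaves the slabs with $w$ near $0$ follows the bend and returns with its registers unchanged. After the stop instruction $w$ is near a positive integer, and the beam goes straight on for ever. We unroll this \emph{track}. Thus $\theta$ runs over $\R$, first through the entry channel $\theta<0$, then through successive laps, and finally through the exit channel. Put $\nu=\mu^{-1/2}$ in the slabs, $\nu=(1-\kappa c)^{1/2}$ in the bends, and $\mu=\nu=1$ in the channels. A direct computation gives, everywhere on the track,
\begin{equation}\label{transport}
\cL(\nu B)=\mu\nu\,\cD B,\qquad\cD=\partial_\theta+\beta\,\big(Y\partial_{\xi_i}+\tfrac12Y'\big).
\end{equation}
Solving $\cD B=0$ across a slab applies the action to $B$ as a unitary change of variables in $L^2(d\xi)$. At the end of a phase move, $\Phi=\theta+1$ where the test is passed. There we reset $\Phi$ to $\theta$ and multiply $B$ by $e^{i/\hbar}$, which leaves $Be^{i\Phi/\hbar}$ smooth.

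\subsection*{The program}

Let a Fourier circuit be given. By adding idle qubits we may assume that $n$ is large. Let $\varepsilon_1$ be a small multiple of $\varepsilon$. Choose an integer $\rho$ and real functions $f\in C_c^\infty(-\rho,\rho)$ and $\chi\in C_c^\infty(-1,1)$ of norm $1$, within $\varepsilon_1$ in $L^2$ of $\pi^{-1/4}e^{-u^2/2}$ and of $2^{-1/2}\mathbf 1_{[-1,1]}$, respectively. From now on, constants may depend on $\varepsilon$ and $L$, but not on the circuit.

Let $\sigma=2^{-M/2}$, where the large integer $M$ is chosen below. After a net number $e$ of shifts, a tape is represented by the product of two normalized copies of $f$, centered at its values of $v$ and $v'$, with widths $3^e\sigma$ and $3^{-e}\sigma$. For our $M$, the tapes that occur give functions with disjoint supports. Their span is therefore a register of qubits. The instructions shift, gate and phase move the tape, permute the values of cells $1,2,3$, and apply $\operatorname{diag}(1,e^{i/\hbar})$ to cell $1$. With shifts and swaps we can apply these gates to any cells.

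We now move digits between $u$ and the tape. Divide $[-1,1]$ into $2^r$ equal intervals, and let
$$
\chi_{r,y}(u)=2^{r/2}\chi\big(2^r(u+1)-2y-1\big),\qquad0\le y<2^r .
$$
Suppose cell $1$ is blank, and the state is supported in $C^{-1}2^{-r}\le|u|\le1$. Then $O(r)$ repel instructions move it into $1\le|u|<2$. Follow them by sign, by the same number of inverse repels, and by double. The effect is to remove the leading binary digit of $u$ and write it in cell $1$. Doing this $r$ times, with a new blank cell each time, gives a word $U_r$ of polynomial length such that, exactly,
\begin{equation}\label{unpack}
U_r:\ \chi_{r,y}\otimes|0\rangle\ \longmapsto\ \chi\otimes|y\rangle .
\end{equation}
The inverse instructions in reverse order give $U_r^{-1}$.

Put $k=4n$, $\ell=2^{1-k}$ and $G(u)=\sqrt\rho\,f(\rho u)$. Let $u_y$ be the midpoints of the $2^k$ intervals of length $\ell$, and let $(G_y)$ be the unit vector proportional to $(G(u_y))$. Then
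\begin{equation}\label{comb}
\Big\|\sum_yG_y\,\chi_{k,y}-G\Big\|\le\varepsilon_1+C\ell .
\end{equation}
The register $u$ starts in the state $\sum G_y\chi_{k,y}$, and the program begins with $U_k$. This leaves $\chi$ in $u$ and $\sum G_y|y\rangle$ in $k$ auxiliary cells.

Suppose $q$ other cells hold the number $z$. Applying $U_{k+q}^{-1}$ to the auxiliary cells followed by these cells blanks all of them, and puts $u$ in the state
$$
h_z=\sum_yG_y\,\chi_{k+q,\,Qy+z},\qquad0\le z<Q .
$$
These combs are orthonormal. We then run the \emph{block}
\begin{equation}\label{block}
S^{M-4n}\,(S\,S')^{2n}\,(E\,E')^{2n}\,E^{M-4n},
\end{equation}
read from left to right, and then $U_{k+q}$. Classically the block does nothing to $u$. We will see that it acts on the span of the $h_z$ as the unitary matrix
\begin{equation}\label{talbotgate}
\cT_{z'z}=e^{-i\pi/4}\,Q^{-1/2}\,e^{i\pi(z'-z)^2/Q}.
\end{equation}

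We have $\mathcal F_Q=e^{i\pi/4}D\cT D$, where $D|z\rangle=e^{-i\pi z^2/Q}|z\rangle$. Let $J$ be the least power of $2$ above $n/\varepsilon_1$. We will arrange that
\begin{equation}\label{phase}
|e^{i/\hbar}-e^{2\pi i/J}|\le4^{-M}.
\end{equation}
To apply $D$ with error $O(1/J)$, compute the nearest integer to $-Jz^2/(2Q)$ modulo $J$ on blank cells, apply the phase instruction $2^i$ times to its $i$th bit, and undo the computation \cite{NC}.

In this way we translate the whole circuit. At the end we bring the first qubit to cell $1$ and stop. The resulting program $\alpha_1,\dots,\alpha_m$ has $F$ blocks. Let $N$ be the number of its instructions outside the runs $S^{M-4n}$ and $E^{M-4n}$. It satisfies $n\le N\le n^C$ and does not depend on $M$. We set
$$
M=2N^{L+2}.
$$
The symbol $\Lambda$ denotes quantities of size $2^{O(N\log M)}=2^{o(M)}$, and its value may change from line to line.

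The program is stored in $c$. Define
$$
c_m=0,\quad c_{j-1}=\gamma_{\alpha_j}(c_j),\qquad c'_0=0,\quad c'_j=\gamma_{\alpha_j}(c'_{j-1}).
$$
If $(c,c',w)$ starts at $(c_0,0,-1)$, then lap $j$ executes $\alpha_j$ and ends with $(c,c')=(c_j,c_j')$. The first move of the list acts only in lap $1$.

The instructions of a block have one case each. So inside a block this orbit, with $u=0$, gives well defined values of $(u,c,c',w)$ for each $\theta$. Let $\mu_0(\theta)$ be the value of $\mu$ there. Outside the blocks put $\mu_0=1$. Let $\lambda(\theta)\in[2^{-M},1]$ be the factor by which $u$ has been scaled since the block began, and put
$$
\Gamma=4^{-M}\int_{\rm block}\frac{d\theta}{2\,\mu_0(\theta)\,\lambda(\theta)^2}.
$$

The program is longer than $M$, so a uniformly expanding map that read it would destroy the beam. The neutral fixed points of the $\gamma_\alpha$ prevent this.

\begin{lem}\label{control}
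(a) The maps $\gamma_{\alpha_j}^{-1}\circ\dots\circ\gamma_{\alpha_1}^{-1}$ and $\gamma_{\alpha_j}\circ\dots\circ\gamma_{\alpha_1}$ are defined within distance $2\rho\sigma$ of $c_0$ and of $0$, respectively. There, these maps and their inverses have derivatives up to order three bounded by $\Lambda$.

(b) We have $C^{-1}\le\Gamma\le C$. The values of $\Gamma$ for different blocks agree up to $O(2^{-4n})$, and can be computed to this accuracy in polynomial time.
\end{lem}

\begin{lem}\label{talbot}
Let $\tau_*=\ell^2/(4\pi Q)$. For all $\tau$ and $z$,
$$
\Big\|e^{i\tau\partial_u^2}h_z-\sum_{z'}\cT_{z'z}\,h_{z'}\Big\|\le C\,\big(Q^2\ell+Q\,|\tau/\tau_*-1|\big).
$$
\end{lem}

Let $\widetilde c_0$ be a rational number within $2^{-M}$ of $c_0$. Let $B_{\rm in}(\xi)$ be the product of the blank tape, the state $\sum G_y\chi_{k,y}$, and normalized copies of $f$ of width $\sigma$ centered at $(c,c',w)=(\widetilde c_0,0,-1)$. Let $B_{\rm out}$ be the unit vector obtained by running the program on $B_{\rm in}$, with each block also applying $\cT$.

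\begin{lem}\label{beam}
Suppose $\hbar\,4^M\Gamma=\tau_*(1+O(2^{-4n}))$ for every block, and $\hbar\le C4^{-M}$. Let $t=C_1(F+1)M$, where $C_1$ is a sufficiently large integer constant. Then there are real numbers $X$ and $\vartheta$ such that
\begin{align*}
\psi_{\rm in}&=M^{-1/2}f(x_7/M+2\rho)\,e^{ix_7/\hbar}\,B_{\rm in}(\xi),\\
\psi_{\rm out}&=M^{-1/2}f(x_7/M-X)\,e^{ix_7/\hbar+i\vartheta}\,B_{\rm out}(\xi)
\end{align*}
satisfy
\begin{equation}\label{beamest}
\|e^{-itH/\hbar}\psi_{\rm in}-\psi_{\rm out}\|\le C\,\big(NM^{-1/2}+M^{1/2}(F\,2^{-n}+t\,\sigma\Lambda)\big).
\end{equation}
\end{lem}

\medskip\noindent\textbf{Proof of Theorem \ref{hard}:}\quad
Compute $\Gamma$ for the first block, or take $\Gamma=1$ if there is none. Put $\hbar=4^{-M}\tau_*/\Gamma$, and then change $1/\hbar$ by at most $7$ to a rational number that satisfies (\ref{phase}). The relative change is $O(4^{-M})$, so by Lemma \ref{control} the hypotheses of Lemma \ref{beam} hold. Take $t$ as in that lemma, and
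\begin{gather*}
a=(-1,\,-1,\,0,\,\widetilde c_0,\,0,\,-1,\,-2\rho M),\qquad\eta=(0,\dots,0,1),\\
(\sigma_1,\dots,\sigma_7)=(\sigma,\,\sigma,\,1/\rho,\,\sigma,\,\sigma,\,\sigma,\,M).
\end{gather*}
These data are computable in polynomial time. Since $|\log\hbar|=M\log4+O(n)$, they form an instance, and they satisfy the two stated inequalities for $\hbar$ and $t$.

By the choice of $f$ and by (\ref{comb}), the Gaussian (\ref{incon}) is within $C\varepsilon_1+C\ell$ of $\psi_{\rm in}$, up to a constant phase. The constant in front of $\varepsilon_1$ is absolute. The right side of (\ref{beamest}) tends to zero as $n\to\infty$, because $M\ge N^3$, $M$ is polynomial in $n$, and $\sigma\Lambda=2^{-M/2+o(M)}$.

On the support of $\psi_{\rm out}$, the function $\mathcal O(v)$ equals the bit in cell $1$. So the expectation of $\mathcal O$ in $\psi_{\rm out}$ is the acceptance probability of the translated circuit. This differs from $p$ by $O(F/J)+O(FJ4^{-M})$, which is at most an absolute constant times $\varepsilon_1$. Hence $|P-p|\le\varepsilon$ when $\varepsilon_1/\varepsilon$ is small and $n$ is large. \qed

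\section{Proofs of Lemmas \ref{control} and \ref{talbot}}

We first record a standard fact about classical trajectories.

\begin{lem}\label{ode}
Suppose a vector field satisfies (\ref{gevrey}) and is efficiently computable on a neighborhood of a box of fixed size. Then its orbits in the box can be computed, for bounded times, to within $2^{-k}$ in time polynomial in $k$.
\end{lem}

\noindent\textbf{Proof:}\quad
On a slightly larger box, replace the field by its Chebyshev interpolant of degree $D=O(k^s)$, which is within $2^{-2k}$ of it. The coefficients are found from polynomially many values. By Bernstein's inequality, this polynomial is uniformly bounded on a complex neighborhood of the original box of radius $1/D$. Its orbits are therefore analytic and bounded on time discs of radius $1/(CD)$. So $O(D)$ steps of the Taylor method of order $O(k)$ suffice. By Gronwall's inequality for the original field, the errors are amplified only by a constant factor. \qed

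\medskip\noindent\textbf{Proof of Lemma \ref{control}:}\quad
(a) The $r$th iterate of $\gamma_\alpha$ is
$$
\gamma_\alpha^r(c)=\alpha+\frac{c-\alpha}{\sqrt{1+16\,r\,(c-\alpha)^2}} .
$$
On a fixed bounded interval, its first derivative lies between $C^{-1}r^{-3/2}$ and $1$, and its next two derivatives are at most $Cr^C$. Hence the first three derivatives of its inverse are at most $Cr^C$ on the image of that interval. The program splits into at most $3N$ runs of a repeated instruction, each of length at most $M$. The chain rule gives the bound $(CM)^{CN}$. Since $\sigma\Lambda\to0$, induction on $j$ shows that the images of the two small intervals stay within $\sigma\Lambda$ of $c_j$ and $c'_j$. So all the compositions are defined.

(b) A lap at distance $i$ from the middle of a block contributes between $C^{-1}4^{-i}$ and $C4^{-i}$ to $\Gamma$. This gives the two bounds, and it shows that the laps with $i>2n$ contribute $O(2^{-4n})$.

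If $\alpha\ne\alpha'$, then $\gamma_\alpha'\le10^{-3/2}$ on the range of $\gamma_{\alpha'}$. Consider a lap with $i\le2n$. By (\ref{block}), its value of $c$ is obtained by applying at least $2n-1$ of the maps $\gamma_\alpha$, no two consecutive ones equal, to a point of $[0,I+1]$. These maps are the same for every block. The same is true of $c'$. So these values agree between blocks up to $O(10^{-3n})$. Within the lap, $\mu_0$ is a Lipschitz function of them. This proves that the values of $\Gamma$ agree. The contribution of the $O(n)$ central laps is computed by Lemma \ref{ode}. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{talbot}:}\quad
Let $p_z=\sqrt\ell\,\sum_{y\in\Z}\chi_{k+q,\,Qy+z}$, where the formula for $\chi_{r,y}$ is used for all integers $y$. This function has period $\ell$ and mean square $1$, and $p_{z+1}(u)=p_z(u-\ell/Q)$. Since $G$ is smooth and $G_y=\sqrt\ell\,G(u_y)(1+O(\ell))$,
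\begin{equation}\label{env}
\|h_z-G\,p_z\|\le C\ell .
\end{equation}
Write $p_z=\sum_j\widehat p_j\,e^{2\pi iju/\ell}$. Then $\sum j^4|\widehat p_j|^2\le CQ^4$, so $\sum(1+|j|)|\widehat p_j|\le CQ^2$. For real $\omega$,
$$
e^{i\tau\partial_u^2}\big(Ge^{i\omega u}\big)=e^{i\omega u-i\tau\omega^2}\,\big(e^{i\tau\partial_u^2}G\big)(u-2\tau\omega).
$$
When $\tau=\tau_*$ and $\omega=2\pi j/\ell$, we have $\tau\omega^2=\pi j^2/Q$, and the last factor is within $C\ell(1+|j|)$ of $G$ in $L^2$. Therefore
\begin{equation}\label{modes}
\Big\|e^{i\tau_*\partial_u^2}(Gp_z)-G\sum_j\widehat p_j\,e^{-i\pi j^2/Q}\,e^{2\pi iju/\ell}\Big\|\le CQ^2\ell .
\end{equation}
Since $Q$ is even, $e^{-i\pi j^2/Q}$ has period $Q$ in $j$. The Gauss sum $\sum_{j=0}^{Q-1}e^{-i\pi j^2/Q}=e^{-i\pi/4}\sqrt Q$ then gives
$$
e^{-i\pi j^2/Q}=e^{-i\pi/4}\,Q^{-1/2}\sum_{r=0}^{Q-1}e^{i\pi r^2/Q}\,e^{-2\pi ijr/Q}.
$$
The last factor is the effect of translation by $r\ell/Q$. So the sum in (\ref{modes}) equals $\sum_{z'}\cT_{z'z}\,p_{z'}$. With (\ref{env}), this proves the lemma for $\tau=\tau_*$. Changing $\tau$ adds at most
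$$
|\tau-\tau_*|\,\|h_z''\|\le C\,|\tau-\tau_*|\,Q^2\ell^{-2}\le CQ\,|\tau/\tau_*-1|.\eqno\qed
$$

\section{Proof of Lemma \ref{beam}}

We first build a stationary amplitude $B(\theta,\xi)$ on the unrolled track, and then send a long pulse along it. Call the intervals $[i,i+1]$ of the $\theta$ axis \emph{segments}. For a function on the track, let $\|\cdot\|_i$ denote the supremum of its $L^2(d\xi)$ norm over the $i$th segment. The laps occupy $O(N+FM)$ segments.

\medskip\noindent\textbf{Outside the blocks.}\quad
We start from $B=B_{\rm in}$ and solve $\cD B=0$. By Lemma \ref{control}(a), the support of $B$ in $(c,c',w)$ stays within $\sigma\Lambda$ of a classical orbit of the program. Its support in $(v,v')$ stays within $\sigma\Lambda$ of the orbits of the tapes. The sign instruction is used only when $1\le|u|<2$. So each test is passed or failed with a fixed margin, and each $\zeta$ is locally $1$ or $0$ on the support of $B$. Thus the laps execute the program.

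At most $N$ instructions act on the tape, or on $u$ outside the blocks. Each multiplies the relevant derivatives by a bounded factor. With Lemma \ref{control}(a) and the equation $\cD B=0$, this shows that the derivatives of $B$ of order at most two in $(\theta,\xi)$ have norms at most $\sigma^{-2}\Lambda=2^M\Lambda$. Since $\hbar\le C4^{-M}$, the stationary residual
$$
\mathcal R=\cL(\nu B)-\frac{i\hbar}2\,\Delta(\nu B)
$$
satisfies $\|\mathcal R\|_i\le2^{-M}\Lambda$ on these segments, by (\ref{transport}).

\medskip\noindent\textbf{Inside a block.}\quad
Let $\xi'$ denote the five registers other than $u$. At the start of the block, $B=\sum_zB_z(\xi')h_z(u)$ with $\sum\|B_z\|^2=1$. We transport each $B_z$ by the moves and set
$$
B=\sum_zB_z(\theta,\xi')\;\lambda^{-1/2}\,\widetilde h_z(\theta,u/\lambda),\qquad
\widetilde h_z(\theta,\cdot)=\zeta_1\,e^{i\tau(\theta)\partial^2}h_z .
$$
Here $\zeta_1\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. The function $\tau$ starts from $0$ and solves
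$$
\tau'=\frac{\hbar}{2\mu_0\lambda^2}.
$$
We make two modifications so that $B$ is smooth in $\theta$. On the first unit interval of the block we switch $\tau'$ on smoothly, which changes it by $O(\hbar)$. On the last unit interval, which lies in a bend and has $\lambda=1$, we interpolate smoothly from $\widetilde h_z$ to $\sum_{z'}\cT_{z'z}h_{z'}$. On that interval
$$
\tau=\hbar\,4^M\Gamma+O(\hbar)=\tau_*\big(1+O(2^{-4n})\big).
$$
So, by Lemma \ref{talbot}, the two functions differ by $O(Q^2\ell+Q2^{-4n})$. The block now ends in exactly the state prescribed in the definition of $B_{\rm out}$.

The dilation by $\lambda$ is what $\cD$ transports. Hence
\begin{equation}\label{DB}
\cD B=\frac{i\hbar}{2\mu_0}\,\partial_u^2B+\mathcal E,
\end{equation}
where $\mathcal E$ comes from the two modifications and from the terms $i\tau'[\zeta_1,\partial^2]e^{i\tau\partial^2}h_z$. Each of the latter has norm at most $C\tau'\|h_z\|_{H^1}\le C\tau'Q/\ell$. Over the segments of the block, the suprema of $\tau'$ add up to $O(\tau_*)$. The sum over $z$ costs a factor $\sqrt Q$. Since $Q\le2^n$ and $\ell=2^{1-4n}$,
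\begin{equation}\label{Eest}
\sum_{i\,\in\,\rm block}\|\mathcal E\|_i\le C\sqrt Q\,\big(\tau_*Q/\ell+Q^2\ell+Q\,2^{-4n}\big)+\hbar\Lambda\le C\,2^{-n}.
\end{equation}

The Sobolev norms of $\widetilde h_z$ of any fixed order are at most $\Lambda$, and $\tau'$ and $\tau''$ are bounded. So, up to a factor $\Lambda$, each $u$ derivative of $B$ costs $\lambda^{-1}\le2^M$, and each other derivative costs at most $\sigma^{-1}=2^{M/2}$.

In a block, $\mu$ depends only on $\theta,c,c',w$ and $u$. It depends on $u$ only in the slabs that dilate $u$. There $\int_0^uY$ is a multiple of $u^2$, so $\mu=1+O(u^2)$. Since $|u|\le2\lambda$ on the support of $B$, we get
\begin{equation}\label{mu}
|\mu-\mu_0|\le C(\sigma\Lambda+\lambda^2)\qquad\text{on the support of }B.
\end{equation}
By (\ref{transport}) and (\ref{DB}),
$$
\mathcal R=\mu\nu\,\mathcal E+\frac{i\hbar}2\,\nu\Big(\frac\mu{\mu_0}-1\Big)\partial_u^2B-\frac{i\hbar}2\big(\Delta(\nu B)-\nu\,\partial_u^2B\big).
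$$
By (\ref{mu}) and $\hbar\lambda^{-2}\le C$, the second term has norm at most $\sigma\Lambda$. Our coordinates are orthogonal and $u$ is Euclidean, so the third term contains no second derivative that involves $u$. Its norm is at most $\hbar\,2^M\Lambda\le\sigma\Lambda$.

We combine the two cases. The numbers $\lambda^2$ have a bounded sum over the segments of a block. Summing over any $O(t)$ segments, we therefore have
\begin{equation}\label{sums}
\sum_i\|\mathcal R\|_i\le C(F2^{-n}+t\sigma\Lambda),\qquad\sum_i\|(\mu-\mu_0)B\|_i\le C(N+t\sigma\Lambda).
\end{equation}
In the second sum, each of the at most $N$ laps outside the blocks contributes $O(1)$, and the channels contribute nothing.

\medskip\noindent\textbf{The pulse.}\quad
Let $t_0(\theta)=\int_0^\theta d\theta'/\mu_0(\theta')$. For $0\le t'\le t$, define on the unrolled track
$$
b(\theta,\xi,t')=M^{-1/2}\,f\Big(\frac{t_0(\theta)-t'}M+2\rho\Big)\,\nu B .
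$$
The track maps to $\R^7$ by a local isometry. Let $\psi(t')$ be the image of $b\,e^{i(\Phi-t'/2)/\hbar}$, obtained by summing over preimages. It is smooth and compactly supported. At time $0$ the pulse lies in the entry channel, and $\psi(0)=\psi_{\rm in}$. For large $C_1$, the pulse lies in the exit channel at time $t$, and $\psi(t)$ has the form $\psi_{\rm out}$.

Since $\nabla\Phi\cdot\nabla\theta=\mu$,
\begin{align*}
\partial_{t'}b+\cL b-\frac{i\hbar}2\Delta b
={}&M^{-3/2}f'\cdot\Big(\frac\mu{\mu_0}-1\Big)\nu B+M^{-1/2}f\cdot\mathcal R\\
&+O\big(\hbar M^{-1/2}(|f'|+|f''|)\,(|B|+|\partial_\theta B|)\big).
\end{align*}
We estimate the image of this expression in $\R^7$ one segment at a time, using the triangle inequality. Each segment is mapped injectively and is occupied by the pulse for a total time $O(M)$. The pulse visits $O(t)$ segments. So Lemma \ref{duhamel} and (\ref{gauge}) give
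$$
\|e^{-itH/\hbar}\psi_{\rm in}-\psi_{\rm out}\|
\le C\sum_i\Big(M^{-1/2}\|(\mu-\mu_0)B\|_i+M^{1/2}\|\mathcal R\|_i+M^{1/2}\sigma\Lambda\Big).
$$
With (\ref{sums}), this is (\ref{beamest}). \qed

\section{Proofs of Theorem \ref{easy} and Corollary \ref{cor}}

We use new notation in this section. Put $l=|\log\hbar|$ and $U=e^{-iH/\hbar}$. For $z=(q,p)\in\R^{2d}$, let $g_z$ be the Gaussian (\ref{incon}) with position $q$, momentum $p$ and all widths $\sqrt\hbar$. Let $z(t')$ be the classical trajectory that starts at $z$. Define
$$
\cZ=\frac{\sqrt\hbar}{l}\,\Z^{2d},\qquad\omega=(2\pi l^2)^{-d/2},\qquad(\cB\psi)_z=\omega\,\langle g_z,\psi\rangle\quad(z\in\cZ).
$$
By Poisson summation, $\cB^*\cB$ is a sum of unitary phase space translations, indexed by $j\in\Z^{2d}$, whose coefficients have modulus $e^{-\pi^2l^2|j|^2}$. The term $j=0$ is the identity. So $\cB$ is an isometry up to an error $O(\hbar^\infty)$.

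\begin{lem}\label{sparse}
There is a matrix $K$ on $\ell^2(\cZ)$, with entries of modulus at most $1$, such that
$$
\|K-\cB U\cB^*\|\le C\sqrt\hbar .
$$
The nonzero entries of each row and each column lie in a lattice cube of $S=O(l^{4d})$ points. For bounded momenta, the entries and the cubes can be computed in polynomial time.
\end{lem}

\noindent\textbf{Proof:}\quad
Let $\phi_z(t')=e^{iS(t')/\hbar}\varphi_0(A(t'),B(t'),\hbar,z(t'),\cdot)$ be Hagedorn's Gaussian, with $\phi_z(0)=g_z$. It solves the Schr\"odinger equation exactly when $V$ is replaced by its second order Taylor polynomial along $z(t')$ \cite{H1,H2}. So, for $0\le t'\le1$, its residual $r_z=(i\hbar\partial_t-H)\phi_z$ is $\hbar^{3/2}$ times a wave packet centered at $z(t')$ whose profile lies in a bounded subset of the Schwartz space. The flow is bi-Lipschitz, uniformly for these times. Hence
$$
|\langle r_z,r_{z'}\rangle|\le C\hbar^3\big(1+|z-z'|/\sqrt\hbar\big)^{-2d-1}.
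$$
Schur's test gives $\|\omega\sum y_zr_z\|\le C\hbar^{3/2}\|y\|$. By Lemma \ref{duhamel},
$$
\Big\|U\cB^*y-\omega\sum_zy_z\,\phi_z(1)\Big\|\le C\sqrt\hbar\,\|y\| .
$$
Thus the matrix $\omega^2\langle g_{z'},\phi_z(1)\rangle$ is within $C\sqrt\hbar$ of $\cB U\cB^*$. Its entries are explicit Gaussian integrals, bounded by $C\exp\{-|z'-z(1)|^2/(C\hbar)\}$. We discard those for which the computed value of $|z'-z(1)|$ exceeds $l\sqrt\hbar$, and we compute the others to within $\hbar$ by Lemma \ref{ode}. This changes the matrix by $O(S\hbar)$. The cubes are centered near $z(1)$ for a column and near $z'(-1)$ for a row. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{easy}:}\quad
Put $y_i=\cB\Psi(\cdot,i)$ for $i=0,\dots,t$. By Lemma \ref{sparse},
\begin{equation}\label{step}
Ky_i=y_{i+1}+O(\sqrt\hbar),\qquad K^*y_{i+1}=y_i+O(\sqrt\hbar).
\end{equation}

We first reduce to a finite lattice. Take $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[\inf V-1,\sup V+2]$. Up to $O(\hbar)$ in norm, $\zeta(H)$ is the quantization of $\zeta(p^2/2+V)$ \cite[Chapter 8]{DS}. So $(1-\zeta(H))\Psi=O(\hbar)$ at time $0$, and hence at all times. It follows that $y_i$ has norm $O(\sqrt\hbar)$ outside a fixed bounded set of momenta.

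Conservation of energy also gives $\|(x-a)\Psi(\cdot,i)\|\le CR_1$, where $R_1=1+t+\max\sigma_j$. By Chebyshev's inequality, $y_i$ has norm $O(\hbar)$ on $|q-a|>R_1/\hbar$. We may therefore restrict $K$ and the $y_i$ to a set of lattice points with polynomially many digits, normalize the $y_i$, and keep (\ref{step}).

Let $\Pi$ be the projection onto the zero state of some auxiliary qubits, and identify $y$ with $y\otimes|0\rangle$. There is a circuit $W$ of polynomial size with $\Pi W\Pi=K/S$, where $S$ is rounded up to a power of $2$ \cite{GSLW}. It spreads $|z\rangle$ uniformly over the cube of its column, rotates one qubit by the entry $K_{z'z}$, exchanges $z$ and $z'$, and undoes the spreading over the cube of the row. By scaling the entries down, we may replace $1/S$ by $\sin\vartheta$, where $\vartheta=\pi/(2\nu)$ and $\nu=O(S)$ is odd.

We now amplify the amplitude. Define $\xi$ and $\xi'$ by
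$$
Wy_i=\sin\vartheta\;y_{i+1}+\cos\vartheta\;\xi,\qquad W^*y_{i+1}=\sin\vartheta\;y_i+\cos\vartheta\;\xi' .
$$
Then $W\xi'=\cos\vartheta\,y_{i+1}-\sin\vartheta\,\xi$ exactly. By (\ref{step}), $\Pi\xi$ and $\Pi\xi'$ are $O(\sqrt\hbar)$. So, up to $O(\sqrt\hbar)$, the operator $-W(2\Pi-1)W^*(2\Pi-1)$ rotates the plane of $\xi$ and $y_{i+1}$ through the angle $2\vartheta$. Applying it $(\nu-1)/2$ times to $Wy_i$ gives $y_{i+1}+O(\nu\sqrt\hbar)$. Repeating this $t$ times takes $y_0$ to $y_t$, with error
$$
O(t\nu\sqrt\hbar)=O(\hbar^{1/4}l^{4d})=O(\hbar^{1/5}).
$$

The vector $y_0$ is a product of one dimensional discrete Gaussians, times an explicit quadratic phase. It can be prepared to within $\hbar$ with polynomially many gates \cite{KW}. Finally, we measure $z=(q,p)$ and accept with probability $\mathcal O(q_1)$. Since $\mathcal O$ is Lipschitz, $\|\mathcal O(q_1)\cB-\cB\,\mathcal O(x_1)\|=O(\sqrt\hbar)$. So the acceptance probability is $P+O(\hbar^{1/5})$. \qed

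\medskip\noindent\textbf{Proof of Corollary \ref{cor}:}\quad
We take $\hbar_0$ so small that the error in Theorem \ref{easy} is below $\frac1{10}$. Then the prediction problem is in BQP. We apply Theorem \ref{hard} with $\varepsilon=\frac1{10}$.

(a) Factoring reduces, in randomized polynomial time, to finding the order of a number modulo an integer \cite{Sh}. One run of Shor's procedure uses two Fourier transforms of the same size, and otherwise classical gates. A fixed number of runs, followed by continued fractions and a least common multiple, gives the order with probability at least $0.9$ \cite[Section 5.3.1]{NC}. We perform the classical steps reversibly. For each bit of the order we then have a Fourier circuit of polynomial size, with $F$ bounded by an absolute constant, such that $p\ge0.9$ if the bit is $1$ and $p\le0.1$ if it is $0$. By Theorem \ref{hard}, the bit is the answer to an instance with $t\le T|\log\hbar|$.

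(b) The transform $\mathcal F_2$ is the Hadamard gate, and Hadamard and Toffoli gates suffice for BQP \cite{Shi}. We may assume that the circuit errs with probability at most $0.1$. Choose $L\ge2/\delta$. For large $n$ we have $C(F+1)\le n^2\le|\log\hbar|^\delta$, so Theorem \ref{hard} produces an instance with $t\le|\log\hbar|^{1+\delta}$. \qed

\end{document}
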